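\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{remarka}[theorem]{Remark}
\newenvironment{remark}{\begin{remarka}\rm}{\end{remarka}}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\newenvironment{proof}[1][Proof]{\par\noindent{\bf #1.}}{\hfill\rule{2mm}{2mm}\par\medskip}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sd}{\operatorname{sd}}

\title{\bf Entropy and a polynomial removal lemma for powers of complete graphs and Kneser graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Friedgut and Regev showed that in $K_r^n$ and in Kneser graphs, a set
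spanning few edges is almost contained in an independent set determined
by few coordinates. Their bounds are of tower type. We prove polynomial
bounds, with exponents that do not depend on $r$ or $n$.
\end{abstract}

\noindent{\sc Keywords:} removal lemma, weak product, Kneser graph,
juntas, relative entropy.

\section{Introduction}

For $r\ge3$, the \emph{weak power} $K_r^n$ has vertex set
$\mathbb{Z}_r^n$, and $x$ is joined to $y$ when $x_i\ne y_i$ for all
$i$. Let $P$ be the uniform distribution on its ordered edges and $\mu$
the uniform distribution on its vertices.

For $0<p<\frac12$, the \emph{biased Kneser graph} $G_p^n$ has vertex
set $\{0,1\}^n$, and $x$ is joined to $y$ when they are disjoint as
subsets of $[n]$. Its independent sets are the intersecting families.
Here $P$ chooses the pairs $(x_i,y_i)$ independently, giving $(1,0)$,
$(0,1)$ and $(0,0)$ the probabilities $p$, $p$ and $1-2p$. Both
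marginals of $P$ equal the $p$-biased measure, again denoted by $\mu$.

In either graph put $e(f,g)=\E_P[f(X)g(Y)]$, and identify sets with
their indicator functions. A \emph{$j$-junta} is a set of vertices
whose membership is decided by at most $j$ fixed coordinates.

Alon, Dinur, Friedgut and Sudakov~\cite{ADFS} proved that a nearly
maximum independent set of $K_r^n$ is close to a $1$-junta, and
Ghandehari and Hatami~\cite{GH} made the constant in that theorem
independent of $r$. Arbitrary independent sets are almost contained in
juntas that span few edges, by work of Dinur, Friedgut and
Regev~\cite{DFR} and of Dinur and Friedgut~\cite{DF}. Friedgut and
Regev showed that the junta can be taken independent, through the
following removal lemma.

\begin{known}[\cite{FR}]\label{FRthm}
Fix $r\ge3$ or $0<p<\frac12$. For every $\epsilon>0$ there are
$\delta>0$ and $j$ such that for every $n$ and every set $U$ of
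vertices of $K_r^n$, respectively $G_p^n$, with $e(U,U)\le\delta$, some
independent $j$-junta $I$ satisfies $\mu(U\setminus I)\le\epsilon$.
\end{known}

They proved this for powers of any fixed connected non-bipartite
weighted graph, and for the Kneser graphs $K(n,pn)$. Their argument is
modelled on Fox's proof of the graph removal lemma~\cite{Fox}, and it
bounds $1/\delta$ and $j$ by towers of exponentials whose height grows
as $\epsilon\to0$. The true dependence on $\epsilon$ was left open, and
we know of no later improvement. We show that for powers of complete
graphs and for Kneser graphs it is polynomial.

\begin{theorem}\label{removal}
There is an absolute constant $c>0$ with the following property. For
all $r\ge3$, all $n$, and all sets $U,U'$ of vertices of $K_r^n$, one
can destroy every edge between $U$ and $U'$ by deleting sets
$U_0\subseteq U$ and $U_0'\subseteq U'$ with
$$\mu(U_0)+\mu(U_0')\le e(U,U')^{c}.$$
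As $r\to\infty$ one may take $c=\frac12-O(1/\ln r)$. The same statement
holds in $G_p^n$ with $c=(1-2p)/5$.
\end{theorem}

In particular, every set $U$ can be made independent by deleting
measure at most $e(U,U)^c$.

\begin{theorem}\label{junta}
There is an absolute constant $C$ with the following property. Let
$r\ge3$ and $0<\epsilon\le\frac12$, and let $f$ be a $[0,1]$-valued
function on $K_r^n$ with $e(f,f)\le\epsilon^C$. Then some independent
$\epsilon^{-C}$-junta $I$ satisfies $\E[f\cdot 1_{I^c}]\le\epsilon$.
The same statement holds in $G_p^n$ for $p\le\frac12-\zeta$, with $C$
depending only on $\zeta>0$.
\end{theorem}

\begin{remark}
Both theorems have the right form. The sets
$U=U'=\{x:x_1\in\{0,1\}\}$ in $K_r^n$ have $e(U,U')=\frac{2}{r(r-1)}$
and require deleting measure $\frac2r$. So the best exponent in
Theorem~\ref{removal} is $\frac12-\Theta(1/\ln r)$.

For Theorem~\ref{junta}, take the coordinates $[2k]$ and one extra
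coordinate for each partition $\{S,S^c\}$ of $[2k]$ into halves. Let
$U$ consist of the vertices of $G_p^n$ that meet $[2k]$ in a half and
contain the corresponding extra coordinate. It is independent, and
$\mu(U)\ge p^{2k+1}$. The fibres of an independent set over $S$ and
$S^c$ have no edge between them, so their measures sum to at most $1$.
Hence an independent set that ignores the coordinate $\{S,S^c\}$ misses
at least half of the part of $U$ over $S$ and $S^c$. For
$\epsilon=\mu(U)/4$ the junta therefore needs
$\frac14\binom{2k}{k}=\epsilon^{-\Omega_p(1)}$ coordinates. Reading one
fixed colour as $1$ gives the same example in $K_r^n$.
\end{remark}

\begin{corollary}\label{kneser}
For every $\zeta>0$ there is $C$ such that the following holds for
$1\le k\le(\frac12-\zeta)n$ and $0<\epsilon\le\frac12$. If
$\cF\subseteq\binom{[n]}{k}$ spans at most an $\epsilon^C$ fraction of
the edges of the Kneser graph $K(n,k)$, then some intersecting
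$\epsilon^{-C}$-junta $I$ satisfies
$|\cF\setminus I|\le\epsilon\binom nk$.
\end{corollary}

The case $r=3$ also settles the basic instance of the problem of
polynomial same-set hitting, raised by H\k{a}z{\l}a, Holenstein and
Mossel~\cite{HHM}. Their lower bound for the probability below is
triply exponentially small in $1/\mu(U)$.

\begin{corollary}\label{hitting}
There is an absolute constant $C$ such that, for independent uniform
$X\in\mathbb{Z}_3^n$ and $Z\in\{0,1\}^n$, every
$U\subseteq\mathbb{Z}_3^n$ satisfies
$$\Pr[X\in U,\ X+Z\in U]\ge\mu(U)^C.$$
\end{corollary}

Our plan resembles that of~\cite{GH}. There one freezes all coordinates but
one, proves an estimate for the remaining coordinate that does not
deteriorate with $r$, and controls the sum of the contributions by
Bennett's inequality. We also reduce to one coordinate, with
relative entropy in place of the $2$-norm. The chain rule does the
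summing, and Bennett's function gives the sharp exponent for large $r$.
The outcome is Lemma~\ref{key}, an entropy inequality for the measures
obtained by reweighting the two ends of a random edge. It serves as a
substitute for reverse hypercontractivity~\cite{MOS}, which fails here
because some pairs of values are forbidden.

Section~2 collects the tools we need. Section~3 contains the proofs,
and Section~4 describes what remains open.

\section{Background}

Logarithms are natural, and $H$ and $I(\cdot\,;\cdot)$ denote entropy
and mutual information. We write $x_S$ for the restriction of $x$ to
$S\subseteq[n]$, $x_{-i}$ for $x_{[n]\setminus\{i\}}$, and $S\pm i$ for
$S$ with $i$ added or removed.

\paragraph{Rectangular distributions.}
Call a probability distribution $\pi$ on edges \emph{rectangular} if
$$\pi(x,y)=\phi(x)\psi(y)P(x,y)$$
for some nonnegative functions $\phi,\psi$. Let $(X,Y)\sim\pi$. For a
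random variable $Z$, let $D(Z)$ be the relative entropy of its law
under $\pi$ with respect to its law under $P$, and put
$D(Z\mid Z')=D(Z,Z')-D(Z')$. The following two facts are immediate from
the product form.

\begin{itemize}
\item[(R1)] Given $(Y_S,X_{S^c})$, the variables $X_S$ and $Y_{S^c}$
are independent.
\item[(R2)] If for every $i\notin R$ we condition on $X_i$, on $Y_i$,
or on both, then the conditional law of $(X_R,Y_R)$ is rectangular.
\end{itemize}

\paragraph{Contraction of relative entropy.}
Let $N$ be a channel, that is, a stochastic matrix. For an input
distribution $Q$ of full support, let $\theta(Q)$ be the least number
such that
$$\sum_w\frac{(\Delta N)(w)^2}{(QN)(w)}\le
\theta(Q)\sum_y\frac{\Delta(y)^2}{Q(y)}
\qquad\text{whenever }\sum_y\Delta(y)=0.$$

\begin{theorem}[\cite{Cohen}]\label{dobrushin}
If any two rows of $N$ have total variation distance at most $\eta$,
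then $\theta(Q)\le\eta$, and $D(Q'N\|QN)\le\eta D(Q'\|Q)$ for all $Q'$.
\end{theorem}

To improve on this for a fixed $Q_0$ of full support, put
$\Delta=Q_1-Q_0$ and $Q_t=Q_0+t\Delta$. Taylor's formula gives
\begin{equation}\label{taylor}
D(Q_1\|Q_0)=\int_0^1(1-t)\sum_y\frac{\Delta(y)^2}{Q_t(y)}\,dt,
\end{equation}
and the integrand is nonincreasing in $t$. Suppose that
$\theta(Q_t)\le\vartheta(t)$ for a nondecreasing function $\vartheta$.
Applying~(\ref{taylor}) to the outputs, and then Chebyshev's integral
inequality, we get
\begin{equation}\label{contract}
D(Q_1N\|Q_0N)\le\Big(\int_0^1\vartheta(t)\,dt\Big)\,D(Q_1\|Q_0).
\end{equation}

\paragraph{Matrices.}
A \emph{state} is a positive semidefinite matrix of trace one. Its
entropy $H$ is the entropy of its eigenvalues, and is a continuous
concave function of the state. For a state on a tensor product of
systems $A$ and $B$, put $H(A\mid B)=H(AB)-H(B)$. By strong
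subadditivity~\cite{LR}, $H(A\mid B)$ does not decrease when a tensor
factor of $B$ is discarded or is measured in an orthonormal basis.
After such a measurement, it equals the average of the conditional
entropies over the outcomes. We also use the Araki--Lieb--Thirring
inequality~\cite{Araki}: for positive semidefinite $\Phi,\Psi$ and
$s\ge1$,
\begin{equation}\label{ALT}
\tr\big[(\Psi^{1/2}\Phi\Psi^{1/2})^s\big]\le\tr[\Phi^s\Psi^s].
\end{equation}

\paragraph{Fourier analysis.}
Let $\lambda=1/r$ for $K_r^n$ and $\lambda=p$ for $G_p^n$, and put
$\rho=\lambda/(1-\lambda)$. Write $f=\sum_Sf^{=S}$ for the orthogonal
decomposition in which $f^{=S}$ depends only on $x_S$ and has mean zero
in each of these coordinates. In both graphs,
\begin{equation}\label{spectrum}
e(f,g)=\sum_S(-\rho)^{|S|}\langle f^{=S},g^{=S}\rangle.
\end{equation}
The noise operator $T_sf=\sum_Ss^{|S|}f^{=S}$, for $0\le s\le1$, is a
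positive semidefinite Markov operator. The general hypercontractivity
theorem~\cite[Chapter~10]{OD} states that for $q>2$ and
$1/q+1/q'=1$,
\begin{equation}\label{hyper}
\|T_sf\|_2\le\|f\|_{q'}\qquad\text{if }
s\le(q-1)^{-1/2}\lambda^{1/2-1/q}.
\end{equation}

\section{Main results}

An arbitrary distribution on edges can be far from $P$ even though both
of its marginals equal $\mu$. A perfect matching is an example. The key
lemma says that a rectangular distribution cannot behave in this way.

\begin{lemma}\label{key}
There is an absolute constant $L$ such that every rectangular
distribution on the edges of $K_r^n$, $r\ge3$, satisfies
$$D(X,Y)\le L\,\big(D(X)+D(Y)\big).$$
As $r\to\infty$ one may take $L=1+O(1/\ln r)$. The same inequality
holds in $G_p^n$ with $L=\frac{5}{2(1-2p)}$.
\end{lemma}

\begin{remark}
For $r\ge4$ the proof gives $L=101$. For $r=3$ one step uses
compactness in a single coordinate, and we do not compute the constant.
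\end{remark}

Lemma~\ref{key} is proved in Sections~\ref{large} and~\ref{three}. We
first derive the removal lemma from it. The passage to a rectangular
distribution with prescribed marginals is classical matrix scaling;
see~\cite{Csiszar}.

\medskip
\begin{proof}[Proof of Theorem~\ref{removal}]
Let $\tau$ be the least possible value of $\mu(U_0)+\mu(U_0')$, and
assume $\tau>0$. By the max-flow min-cut theorem, there is a
distribution $\pi_0$ on the edges in $U\times U'$ whose marginals
satisfy $\nu,\nu'\le\mu/\tau$. For $g\in\mathbb{R}^U$ and
$g'\in\mathbb{R}^{U'}$ put
$$\Lambda(g,g')=\E_\nu g+\E_{\nu'}g'
-\ln\sum_{x\in U,\,y\in U'}\exp(g(x)+g'(y))\,P(x,y).$$
By Jensen's inequality $\Lambda\le D(\pi_0\|P)<\infty$. A smooth
function that is bounded above has points where its gradient is
arbitrarily small. Here the gradient is $(\nu-\pi_X,\nu'-\pi_Y)$, where
$\pi$ is the rectangular distribution proportional to
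$\exp(g(x)+g'(y))P(x,y)$ on $U\times U'$, and $\pi_X,\pi_Y$ are its
marginals.

Every distribution supported on $U\times U'$ has relative entropy at
least $\ln(1/e(U,U'))$ with respect to $P$. Applying Lemma~\ref{key} to
$\pi$ and letting the gradient tend to zero, we obtain
$$\ln\frac1{e(U,U')}\le L\big(D(\nu\|\mu)+D(\nu'\|\mu)\big)
\le2L\ln\frac1\tau.$$
This is the theorem with $c=1/(2L)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{hitting}]
Let $\mathbf 1=(1,\dots,1)$. The pair $(X,X+Z+\mathbf 1)$ is a uniform
edge of $K_3^n$, so the probability in question is $e(U,U+\mathbf 1)$.
The edges $(x,x+\mathbf 1)$ with $x\in U$ match $U$ to $U+\mathbf 1$,
so destroying them costs measure at least $\mu(U)$. Now apply
Theorem~\ref{removal}.
\end{proof}

\subsection{Proof of Lemma~\ref{key} for $r\ge4$ and for $G_p^n$}
\label{large}

We separate the two ends of an edge by a random cut, as in the familiar
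proofs of inequalities of Bollob\'as type~\cite{Bollobas}. We then use
the tensorization of entropy contraction, which goes back to Ahlswede
and G\'acs~\cite{AG}.

\begin{claim}\label{middle}
Suppose that for $n=1$ we can generate a variable $W$ from
$(X,Y)\sim P$ so that $X$ and $Y$ are independent given $W$. Let $N_x$
be the channel from $Y$ to $W$ given $X=x$, and let
$Q_0=P(\cdot\mid X=x)$. Suppose that for some $\eta<\frac12$,
$$D(Q_1N_x\|Q_0N_x)\le\eta D(Q_1\|Q_0)$$
for every $x$ and every $Q_1$ on the neighbours of $x$, and that the
same holds with $X$ and $Y$ exchanged. Then Lemma~\ref{key} holds for
all $n$ with $L=(1-\eta)/(1-2\eta)$.
\end{claim}

\begin{proof}
Generate $W_i$ from $(X_i,Y_i)$ independently for each $i$, under $\pi$
as well as under $P$. Then $D(X,W,Y)=D(X,Y)$. Since $\pi$ is
rectangular, $X$ and $Y$ are independent given $W$ under both measures.
Hence
\begin{equation}\label{markov}
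D(X,Y)=D(X,W)+D(Y,W)-D(W)\le D(X,W)+D(Y,W).
\end{equation}
The chain rule, the hypothesis and convexity give
\begin{align*}
D(W\mid X)&=\sum_iD(W_i\mid X,W_{<i})
\le\eta\sum_iD(Y_i\mid X,W_{<i})\\
&\le\eta\sum_iD(Y_i\mid X,Y_{<i})=\eta D(Y\mid X).
\end{align*}
Thus $D(X,W)\le(1-\eta)D(X)+\eta D(X,Y)$, and likewise for $Y$.
Substituting both bounds in~(\ref{markov}) proves the claim.
\end{proof}

\paragraph{The graph $G_p^n$.}
Let $W=1$ if $X=1$, let $W=0$ if $Y=1$, and let $W$ be a fair bit
otherwise. Each value of $W$ determines one of $X,Y$, so they are
independent given $W$. For $x=1$ there is nothing to check. For $x=0$
we have $Q_0(1)=\rho$, and an input with $Q(1)=s$ has
$$\theta(Q)=\frac{s}{1+s}\le\frac12-\frac{1-s}{4}.$$
Since $1-Q_t(1)\ge(1-t)(1-\rho)\ge(1-t)(1-2p)$,
inequality~(\ref{contract}) gives $\eta=\frac12-\frac{1-2p}{8}$. Hence
$L=\frac{2}{1-2p}+\frac12\le\frac5{2(1-2p)}$.

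\paragraph{The graph $K_r^n$ with $r\ge4$.}
Let $W$ be uniform among the subsets of $\mathbb{Z}_r$ that contain $Y$
and do not contain $X$. Given $W$, the variables $X$ and $Y$ are
independent. Put $m=r-1$. Then $Q_0$ is uniform on $m$ points, and
$N_x$ sends a point to a uniformly random set containing it. Two rows
of $N_x$ are at distance $\frac12$, so $\theta\le\frac12$ everywhere by
Theorem~\ref{dobrushin}.

If $\sum\Delta(y)=0$, the average of $\Delta(W)^2$ over the sets of
size $\ell$ is $\frac{\ell(m-\ell)}{m(m-1)}\sum\Delta(y)^2$. Therefore
$$\theta(Q_0)=2^{1-m}\sum_{\ell=1}^m\binom m\ell\frac{m-\ell}{m(m-1)}
=\frac{1-2^{1-m}}{m-1}\le\frac38.$$
As $Q_tN_x\ge(1-t)Q_0N_x$ and $Q_t\le(1-t+mt)Q_0$, it follows that
$$\theta(Q_t)\le\theta(Q_0)\Big(1+\frac{mt}{1-t}\Big)
\le\frac38+\frac32\cdot\frac t{1-t}.$$
This is at most $\frac7{16}$ for $t\le\frac1{25}$. By~(\ref{contract})
we may take $\eta=\frac12-\frac1{400}$, and so $L\le101$.

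For large $r$ we use Bennett's function
$\mathcal B(z)=(1+z)\ln(1+z)-z$. The ratio $\mathcal B(z)/z^2$ is
nonincreasing, and $z=Q_1/Q_0-1$ is at most $m-1$. Hence
$$D(Q_1\|Q_0)=\E_{Q_0}\mathcal B(z)
\ge\frac{\mathcal B(m-1)}{(m-1)^2}\,\E_{Q_0}z^2
\ge\frac{\ln m-1}{m-1}\,\E_{Q_0}z^2.$$
On the other hand, $\mathcal B(z)\le z^2$ gives
$D(Q_1N_x\|Q_0N_x)\le\theta(Q_0)\E_{Q_0}z^2$. So we may take
$\eta=1/(\ln m-1)$, which yields $L=1+O(1/\ln r)$.

\subsection{Proof of Lemma~\ref{key} for $r=3$}\label{three}

For $r=3$ the random cut gives exactly $\eta=\frac12$, and
Claim~\ref{middle} does not apply. We replace the cut by the matrix
$$M(x,y)=\begin{cases}
\phantom{-}1&y=x+1,\\ -1&y=x-1,\\ \phantom{-}0&y=x,
\end{cases}\qquad x,y\in\mathbb{Z}_3,$$
which has rank two. A rank bound of this kind determines the Sperner
capacity of the cyclic triangle~\cite{CFGLS,Blokhuis}. We need a
version that is sensitive to small changes of entropy.

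For any distribution $\pi$ on the edges of $K_3^n$, define the matrix
$$B_\pi(x,y)=\sqrt{\pi(x,y)}\,\prod_iM(x_i,y_i).$$
Its squared singular values sum to $1$. Let $\cE(\pi)$ be their
entropy, and put
$$u(\pi)=H(X)-\cE(\pi),\qquad v(\pi)=H(Y)-\cE(\pi).$$
If $\pi$ is rectangular, then $B_\pi$ is obtained from $M^{\otimes n}$
by scaling rows and columns, and so
\begin{equation}\label{rank}
\cE(\pi)\le n\ln2.
\end{equation}
For $n=1$ we also put
$$d(\pi)=2\ln2-H(X\mid Y)-H(Y\mid X).$$
This function is continuous and nonnegative, and it vanishes only at
$\pi=P$.

We will bound $u$ by a sum over single coordinates
(Claim~\ref{subadd}), show that in one coordinate $u+v$ is maximized at
$P$ (Claim~\ref{local}), and control the effect of further conditioning
(Claim~\ref{refine}). Each statement about $u$ has a counterpart for
$v$, with $X$ and $Y$ exchanged.

\begin{claim}\label{subadd}
Let $\pi$ be rectangular, and let $\pi_i$ be the conditional law of
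$(X_i,Y_i)$ given $Y_{-i}$. Then $u(\pi)\le\sum_i\E\,u(\pi_i)$.
\end{claim}

\begin{proof}
Let $w_x\in(\mathbb{R}^3)^{\otimes n}$ be row $x$ of $B_\pi$. The block
diagonal matrix with blocks $w_xw_x^{\top}$ is a state on a classical
system $X$ and a system $B=B_1\cdots B_n$. Its blocks have rank at most
one, so $H(XB)=H(X)$, while $H(B)=\cE(\pi)$. Measuring $B_j$ in the
standard basis produces $Y_j$. By strong subadditivity,
$$u(\pi)=H(X\mid B)\le\sum_iH(X_i\mid B)
\le\sum_iH(X_i\mid B_i,Y_{-i}).$$
Fix $x_i$ and an outcome $y_{-i}$. For every $x_{-i}$, the part of
$w_x$ indexed by $y_{-i}$ is a multiple of the single vector
$\big(M(x_i,y_i)\sqrt{\psi(y)}\big)_{y_i}$. So, given the outcome, the
block of $X_iB_i$ indexed by $x_i$ still has rank at most one. Its
diagonal is $\pi_i(x_i,\cdot)$, and hence it equals $ww^{\top}$, where
$w$ is row $x_i$ of $B_{\pi_i}$. Thus
$H(X_i\mid B_i,Y_{-i})=\E\,u(\pi_i)$.
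\end{proof}

\begin{claim}\label{local}
If $n=1$ and $\pi$ is rectangular, then
$$u(\pi)+v(\pi)\le2\ln\tfrac32-\tfrac1{50}d(\pi).$$
\end{claim}

\begin{proof}
By continuity we may assume $\phi,\psi>0$. Let $\alpha_x$ and $\beta_y$
be the unit vectors of $\mathbb{R}^2$ at angles $120^\circ x$ and
$120^\circ y-90^\circ$, so that
$\langle\alpha_x,\beta_y\rangle=\frac{\sqrt3}2M(x,y)$. Put
$$\Phi=\frac23\sum_x\phi(x)\alpha_x\alpha_x^{\top},\qquad
\Psi=\frac23\sum_y\psi(y)\beta_y\beta_y^{\top}.$$
The nonzero squared singular values of $B_\pi$ are the eigenvalues of
$\frac12\Psi^{1/2}\Phi\Psi^{1/2}$. Inequality~(\ref{ALT}) is an
equality at $s=1$, and differentiating there gives
\begin{equation}\label{split}
\ln2-\cE(\pi)\le\tfrac12\tr[\Phi\,\Psi\ln\Psi]
+\tfrac12\tr[\Psi\,\Phi\ln\Phi].
\end{equation}

Fix $x$ and write $\psi(x\pm1)=\bar\psi(x)(1\pm g)$, so that
$\Pr[X=x]=\frac13\phi(x)\bar\psi(x)$. In the orthonormal basis
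$\alpha_x,\beta_x$ we have
$$\Psi=\bar\psi(x)\,\Gamma,\qquad
\Gamma=\begin{pmatrix}1&-g/\sqrt3\\-g/\sqrt3&\ell\end{pmatrix},
\qquad\ell\ge\frac13.$$
Let $q_x=(\Gamma\ln\Gamma)_{11}$. The first term on the right
of~(\ref{split}) equals $\E[\ln\bar\psi(X)+q_X]$. Put $z=g^2$. The
formula $t\ln t=\int_0^\infty\big(\frac t{1+s}-\frac t{t+s}\big)ds$
yields
$$q_x=\int_0^\infty
\frac{zs\,ds}{(1+s)\big[(1+s)(3\ell+3s)-z\big]}\le z\,\omega(z),$$
where
$$\omega(z)=\int_0^\infty\frac{s\,ds}{(1+s)\big[(1+s)(1+3s)-z\big]}.$$
The function $\omega$ is convex on $[0,1]$, with
$\omega(0)=\frac12-\frac14\ln3<0.226$ and $\omega(1)=\ln\frac43<0.289$.
Therefore
$$\omega(z)\le0.226+0.063z
\le0.49\Big(\frac12+\frac z{12}+\frac{z^2}{30}\Big).$$
In the last step, the difference of the two sides is at least
$0.019-0.023z+0.016z^2$, which has negative discriminant. Since
$$\ln2-H(Y\mid X=x)=\sum_{k\ge1}\frac{z^k}{2k(2k-1)},$$
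we conclude that $q_x\le0.49\,(\ln2-H(Y\mid X=x))$.

The second term of~(\ref{split}) is treated in the same way, and so
$$\ln2-\cE(\pi)\le\E\ln\bar\psi(X)+\E\ln\bar\phi(Y)+0.49\,d(\pi).$$
The two expectations add up to $D(X)+D(Y)-D(X,Y)$, which equals
$\frac12(D(X)+D(Y)-d(\pi))$. Substituting $D(X)=\ln3-H(X)$ and
$D(Y)=\ln3-H(Y)$ finishes the proof.
\end{proof}

\begin{claim}\label{refine}
There is an absolute constant $C_0$ with the following property. Let
$(X,Y)$ be a random edge of $K_3$ with law $\pi$. Let $F$ be a finitely
valued variable that is independent of $Y$ given $X$, and let $\pi^F$
be the law of $(X,Y)$ given $F$. Then
$$u(\pi)\le\E\,u(\pi^F)+\tfrac1{200}\E\,d(\pi^F)+C_0\,I(X;F\mid Y).$$
\end{claim}

\begin{proof}
{\bf Case 1:} Each of the six ordered edges has $\pi$-probability in
$[\frac19,\frac29]$. Any two rows of the channel from $X$ to $Y$ are
then at distance at most $\frac23$. By Theorem~\ref{dobrushin},
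$$I(X;F\mid Y)=I(X;F)-I(Y;F)\ge\tfrac13I(X;F).$$
This channel is the same for $\pi^F$ as for $\pi$, so
$B_\pi^{\top}B_\pi=\E\,B_{\pi^F}^{\top}B_{\pi^F}$. Concavity gives
$\cE(\pi)\ge\E\,\cE(\pi^F)$. Hence
$u(\pi)-\E\,u(\pi^F)\le I(X;F)\le3I(X;F\mid Y)$.

{\bf Case 2:} Some edge has probability outside $[\frac19,\frac29]$.
Then $\E\,d(\pi^F)\ge d(\pi)\ge d_0$ for an absolute constant $d_0>0$.
As $u$ is bounded, it suffices to show that
$u(\pi)-\E\,u(\pi^F)\le d_0/200$ whenever $I(X;F\mid Y)$ is below some
positive absolute constant.

Suppose not. Take a sequence of counterexamples with
$I(X;F\mid Y)\to0$, and pass to a weak limit of the laws of $\pi^F$ on
the simplex. We obtain a random distribution $\sigma$, whose mean we
again call $\pi$, such that $u(\pi)>\E\,u(\sigma)$ and
$$\E H_\sigma(X\mid Y)=H_\pi(X\mid Y),\qquad
\E H_\sigma(Y\mid X)=H_\pi(Y\mid X).$$
By strict concavity of entropy, almost surely both conditional laws of
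$\sigma$ agree with those of $\pi$ wherever they are defined. So on the
support of $\pi$, the ratio $\sigma/\pi$ is both a function of $x$ and
a function of $y$. It is therefore constant on each component of this
support, viewed as a bipartite graph.

Thus $\sigma=\sum_kt_k\pi^{(k)}$, where $\pi^{(k)}$ is $\pi$
conditioned on the $k$th component and the weights $t_k$ are random.
The matrix $B_\sigma$ is block diagonal. The entropy of the weights
occurs in both $H_\sigma(X)$ and $\cE(\sigma)$, so
$u(\sigma)=\sum_kt_ku(\pi^{(k)})$. This is linear in the weights, which
gives $\E\,u(\sigma)=u(\pi)$, a contradiction.
\end{proof}

We now prove the lemma. Let $\pi$ be rectangular and put
$\kappa=D(X)+D(Y)$. We first find a set of coordinates on which the
error terms of Claim~\ref{refine} add up to $O(\kappa)$. For this we
interpolate between $X$ and $Y$ through the hybrids
$Z_S=(Y_S,X_{S^c})$. Such hybrids are standard in information
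complexity~\cite{BBCR}, and the convexity below is a discrete relative
of the convexity of entropy along Schr\"odinger
bridges~\cite{Conforti,Samson}.

Let $h(S)=n\ln3-H(Z_S)\ge0$. For $i\notin S$ define
\begin{align*}
a_i(S)&=\ln2-H(Y_i\mid Z_S)=\ln2-H(Y_i\mid X,Y_S),\\
b_i(S)&=\ln2-H(X_i\mid Z_{S+i})=\ln2-H(X_i\mid Y,X_{S^c-i}).
\end{align*}
The second equality in each line follows from (R1). Both quantities are
nonnegative, $a_i$ increases with $S$, and $b_i$ decreases with $S$.
Expanding $H(Z_S,Y_i)=H(Z_{S+i},X_i)$ gives
$$h(S+i)-h(S)=a_i(S)-b_i(S).$$

Give each coordinate an independent uniform label in $[0,1]$, and let
$S_t$ be the set of coordinates with label at most $t$. Put
$$h(t)=\E\,h(S_t),\qquad a(t)=\sum_i\E\,a_i(S_t-i),\qquad
b(t)=\sum_i\E\,b_i(S_t-i).$$
Then $a$ is nondecreasing, $b$ is nonincreasing, and $h'=a-b$. So $h$
is convex and nonnegative, with $h(0)=D(X)$ and $h(1)=D(Y)$. It follows
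that
\begin{equation}\label{convex}
h(\tfrac13)+h(\tfrac23)\le\kappa,\qquad
h'(\tfrac23)-h'(\tfrac13)\le3\kappa.
\end{equation}
The chain rule, applied in the order of the labels, shows that
$\int_0^1a=D(Y\mid X)$. Writing $a=h'+b$ on $[\frac23,1]$, we get
\begin{equation}\label{reduce}
D(X,Y)=D(X)+\int_0^1a(t)\,dt\le\kappa+a(\tfrac23)+b(\tfrac13).
\end{equation}

It remains to bound $a(\frac23)+b(\frac13)$. Fix the labels, and let
$$S=S_{1/3},\qquad T=S_{2/3},\qquad R=T\setminus S,\qquad
O=(Y_S,X_{T^c}).$$
By (R2), the law of $(X_R,Y_R)$ given $O$ is rectangular. So is the law
$\pi_i^*$ of $(X_i,Y_i)$ given $(O,X_{R-i},Y_{R-i})$, for $i\in R$.
From the two expressions for $a_i$ and for $b_i$ we read off
\begin{align*}
\E\,d(\pi_i^*)&=a_i(T-i)+b_i(S),\\
I(X_i;X_{R-i}\mid O,Y_R)&=b_i(S)-b_i(T-i),\\
I(Y_i;Y_{R-i}\mid O,X_R)&=a_i(T-i)-a_i(S).
\end{align*}

Since $Z_S=(O,X_R)$ and $H(O)\le(n-|R|)\ln3$, we have
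$H(X_R\mid O)\ge|R|\ln3-h(S)$. Apply~(\ref{rank}) and
Claim~\ref{subadd} conditionally on $O$. Then, for each $i\in R$, apply
Claim~\ref{refine} conditionally on $(O,Y_{R-i})$ with $F=X_{R-i}$. Its
hypothesis holds by (R1). The result is
$$|R|\ln\tfrac32-h(S)\le\sum_{i\in R}\Big(\E\,u(\pi_i^*)
+\tfrac1{200}\E\,d(\pi_i^*)+C_0\big(b_i(S)-b_i(T-i)\big)\Big).$$
Symmetrically,
$$|R|\ln\tfrac32-h(T)\le\sum_{i\in R}\Big(\E\,v(\pi_i^*)
+\tfrac1{200}\E\,d(\pi_i^*)+C_0\big(a_i(T-i)-a_i(S)\big)\Big).$$
Add these inequalities and apply Claim~\ref{local} to each $\pi_i^*$.
The terms $\ln\frac32$ cancel, and we are left with
\begin{multline*}
\frac1{100}\sum_{i\in R}\big(a_i(T-i)+b_i(S)\big)\le h(S)+h(T)\\
+C_0\sum_{i\in R}\big(a_i(T-i)-a_i(S)+b_i(S)-b_i(T-i)\big).
\end{multline*}
Each $i$ lies in $R$ with probability $\frac13$, independently of the
other labels. Averaging over the labels and using~(\ref{convex}),
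$$\frac{a(\frac23)+b(\frac13)}{300}\le h(\tfrac13)+h(\tfrac23)
+\frac{C_0}3\big(h'(\tfrac23)-h'(\tfrac13)\big)\le(1+C_0)\kappa.$$
By~(\ref{reduce}), Lemma~\ref{key} holds for $r=3$ with
$L=301+300C_0$. \hfill\rule{2mm}{2mm}

\subsection{Proofs of Theorem~\ref{junta} and Corollary~\ref{kneser}}

Following~\cite{DFR}, we smooth $f$ and keep its influential
coordinates. This gives a junta that spans few edges, and we apply
Theorem~\ref{removal} inside it. An elementary estimate in one
coordinate takes the place of the invariance principle used there.

Throughout, $\lambda\le\frac12-\zeta$, where $\zeta=\frac16$ for
$K_r^n$. All constants depend only on $\zeta$. In particular $\rho$ is
bounded away from $1$.

\begin{claim}\label{onestep}
There are constants $k\ge2$ and $C_1$ such that the following holds for
$n=1$. Let $g,g'$ be $[0,1]$-valued functions with means $m,m'$, and
let $\sigma=\max|g-m|$ and $\sigma'=\max|g'-m'|$. Then
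$$e(g^k,g'^k)\ge(mm')^k-C_1(\sigma^2\sigma'+\sigma\sigma'^2).$$
\end{claim}

\begin{proof}
We may assume $mm'>0$. Choose an integer $k\ge2$, and then
$0<\gamma<1$, so that for every admissible $\rho$,
$$(k-1)(1-\gamma)^{k-2}\ge\rho k(1+\gamma)^{2k-2}.$$
Write $\sd$ for standard deviation. By~(\ref{spectrum}),
$$e(g^k,g'^k)\ge\E g^k\,\E g'^k-\rho\,\sd(g^k)\sd(g'^k).$$

Suppose first that $\sigma\le\gamma m$ and $\sigma'\le\gamma m'$. With
$s=\sd(g)/m$ we have
$$\E g^k\ge m^k\Big(1+\binom k2(1-\gamma)^{k-2}s^2\Big),\qquad
\sd(g^k)\le k(1+\gamma)^{k-1}m^ks,$$
and similarly for $g'$. Since $s^2+s'^2\ge2ss'$, the choice of $k$ and
$\gamma$ gives $e(g^k,g'^k)\ge(mm')^k$.

Otherwise, say $\sigma>\gamma m$. Then
$\sd(g^k)\le\max g^2\le(1+1/\gamma)^2\sigma^2$ and
$\sd(g'^k)\le k\sigma'$. As $\E g^k\,\E g'^k\ge(mm')^k$, the claim
holds with $C_1=k(1+1/\gamma)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{junta}]
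Let $\delta=\epsilon^{C_2}$ for a large constant $C_2\ge3$, and suppose
$e(f,f)\le\delta$. If $\E f\le\epsilon$, take $I=\emptyset$. Otherwise
the bound $e(f,f)\ge(\E f)^2-\rho\,\E f$ from~(\ref{spectrum}) forces
$\rho\ge\epsilon/2$, and so $\lambda\ge\epsilon/4$.

Put $F=T_{1-\delta}f$ and $w_i=\sum_{S\ni i}\|F^{=S}\|_2^2$. Then
$$e(F,F)\le e(f,f)+\max_j2j\delta\rho^j=O(\delta),\qquad
\sum_iw_i\le\max_jj(1-\delta)^{2j}\le\frac1\delta.$$
Choose $q>2$ such that $\lambda^{1/2+1/q}\sqrt{q-1}\le1-\lambda$ at
$\lambda=\frac12-\zeta$. The inequality persists for smaller $\lambda$,
so~(\ref{hyper}) holds with $s=\rho$. Let $\xi=\frac12-\frac1q$ and
$$J=\{i:w_i>(\lambda\delta)^{2/\xi}\}.$$
Then $|J|\le\delta^{-1}(\lambda\delta)^{-2/\xi}=\epsilon^{-O(C_2)}$.

Order the coordinates so that $J$ comes first. Let
$F_i=\E[F\mid x_1,\dots,x_i]$ and $F_J=\E[F\mid x_J]$. Let
$\sigma_i=\max_{x_i}|F_i-F_{i-1}|$, a function of
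$x_1,\dots,x_{i-1}$. It takes values in $[0,1]$, and
$\E\sigma_i^2\le w_i/\lambda$. By~(\ref{spectrum}) and~(\ref{hyper}),
$$e(\sigma_i^2,\sigma_i)\le\|T_\rho(\sigma_i^2)\|_2\,\|\sigma_i\|_2
\le(\E\sigma_i^2)^{1/q'+1/2}\le\lambda^{-2}w_i^{1+\xi}.$$
For $i\notin J$ this is at most $\delta^2w_i$. Apply
Claim~\ref{onestep} to each coordinate $i\notin J$, with the earlier
coordinates of $X$ and $Y$ frozen. Summing over $i$,
$$e(F_J^k,F_J^k)\le e(F^k,F^k)
+2C_1\sum_{i\notin J}e(\sigma_i^2,\sigma_i)=O(\delta).$$

Let $U=\{F_J\ge\epsilon/2\}$, viewed as a set of vertices in the
product over $J$. Then $e(U,U)=O(\epsilon^{-2k}\delta)$. If $C_2$ is
large, Theorem~\ref{removal} gives an independent set $I\subseteq U$
with $\mu(U\setminus I)\le\epsilon/2$. It defines an independent
$|J|$-junta in the whole graph.

It remains to bound the mass of $f$ outside $U$. Let
$g=\E[f\mid x_J]\cdot1_{U^c}$. Then $T_{1-\delta}g\le F_J$, and so
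$$(\E g)^2\le\langle g,T_{1-\delta}g\rangle\le\langle g,F_J\rangle
\le\tfrac\epsilon2\,\E g.$$
Hence $\E[f1_{U^c}]=\E g\le\epsilon/2$, and
$\E[f1_{I^c}]\le\epsilon$.
\end{proof}

The transfer from the biased measure to $k$-sets is of the kind used
in~\cite{DF,FR}.

\medskip
\begin{proof}[Proof of Corollary~\ref{kneser}]
We work in $G_p^n$ with $p=k/n$. Let $j=\epsilon^{-O(1)}$ be the junta
size that Theorem~\ref{junta} gives for the error $\epsilon/4$, and let
$C$ be large.

Suppose that $n<16j^2$. By symmetry $e(\cF,\cF)\le\epsilon^C$, and the
$k$-sets have total measure at least $1/(n+1)$. By
Theorem~\ref{removal}, $\cF$ becomes intersecting after the deletion of
at most $(n+1)\epsilon^{cC}\binom nk\le\epsilon\binom nk$ sets. What
remains is an $n$-junta, and $n\le\epsilon^{-C}$.

Suppose that $n\ge16j^2$. Let $f(x)$ be the fraction of the $k$-subsets
of $x$ that lie in $\cF$, with $f(x)=0$ for $|x|<k$. By symmetry
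$e(f,f)\le\epsilon^C$. So there is an intersecting junta $I$, on a set
$J$ of at most $j$ coordinates, with $\E[f1_{I^c}]\le\epsilon/4$.

Sample $X\sim\mu$ conditioned on $|X|\ge k$. This event has probability
at least $\frac12$, because $k$ is a median of $|X|$. Let $Z$ be a
uniform $k$-subset of $X$. Then $Z$ is uniform in $\binom{[n]}k$. Given
$Z$, the set $X\setminus Z$ has expected size at most $\sqrt n$, and
its law is invariant under permutations of $[n]\setminus Z$. It
therefore meets $J$ with probability at most
$j\sqrt n/(n-k)\le\frac12$. Hence
$$\frac\epsilon4\ge\E[f1_{I^c}]\ge\frac12\Pr[Z\in\cF,\ X\notin I]
\ge\frac14\Pr[Z\in\cF\setminus I],$$
as required.
\end{proof}

\section{Future Directions}

Theorem~\ref{FRthm} holds for powers of every connected non-bipartite
weighted graph, and we have not proved polynomial bounds in that
generality. The deduction of Theorem~\ref{removal} from
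Lemma~\ref{key} uses nothing about the graph, so it would be enough to
answer the following question affirmatively.

\begin{question}
Let $P$ be a distribution on a product of two finite sets whose support
is a connected bipartite graph. Does Lemma~\ref{key} hold for all
powers of $P$, with $L$ depending only on $P$?
\end{question}

Claim~\ref{middle} gives a sufficient condition, and the triangle shows
that other arguments may be needed. A natural next case is $Y=X+Z$,
with $X$ uniform in $\mathbb{Z}_m$ for $m\ge4$ and $Z$ uniform in
$\{0,1\}$. There is again a singular matrix with the right support.
However, its nonzero singular values are not all equal, so the analogue
of~(\ref{rank}) is no longer an equality at $\pi=P$.

It would also be interesting to find the best exponent in
Theorem~\ref{removal} for $r=3$, and the best exponent in
Corollary~\ref{hitting}.

\end{document}
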